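\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathsf M}
\newcommand{\oS}{\mathsf S}
\newcommand{\oB}{\mathsf B}
\newcommand{\E}{\mathsf E}
\newcommand{\n}{\mathtt n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title{\bf FRIEDRICHS SYSTEMS OF NON-CONSTANT CHARACTERISTIC\\ ON GLOBALLY HYPERBOLIC MANIFOLDS\\ WITH TIMELIKE BOUNDARY}
\author{Claude}
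\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Friedrichs systems on globally hyperbolic manifolds with timelike boundary, with no assumption on the rank of the boundary matrix. Strong solutions exist for every future admissible boundary condition, and for hyperbolic systems the forward Cauchy problem is well-posed in the smooth category. This removes the hypothesis of constant characteristic from the theorems of Ginoux and Murro. We also show that the smoothness of the boundary space cannot be dropped: there are $2\times2$ systems with smooth coefficients for which prescribing the incoming components is ill-posed in $L^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of boundary value problems for symmetric first-order systems goes back to Friedrichs \cite{Fr} and Lax and Phillips \cite{LP}. It is governed by the \emph{boundary matrix} $\sigma_\oS(\n^\flat)$, the principal symbol of the system $\oS$ at the outward conormal. If this matrix is invertible, maximal non-negative boundary conditions lead to smooth solutions \cite{RM}. If it is singular of constant rank, Rauch \cite{Ra85} proved $L^2$-well-posedness and conormal regularity, and Gu\`es \cite{Gu} and Secchi \cite{Se96} obtained full regularity in anisotropic spaces. Building on \cite{Ra85,Se96}, Ginoux and Murro \cite{GM} solved the Cauchy problem on globally hyperbolic manifolds with timelike boundary. They also assume constant rank, which they call \emph{constant characteristic}.

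Much less is known when the rank varies. Weak and strong solutions may then differ \cite{PS66,Mo}. Positive results are due to Rauch \cite{Ra94}, Nishitani and Takayama \cite{NT98,NT00} and Secchi \cite{Se98}. In these works the rank changes in a prescribed way across a smooth hypersurface of the boundary. They allow the dimension of the boundary space to jump there, so they are not contained in what follows.

The aim of this paper is to show that no assumption on the rank is needed when the boundary space is \emph{future admissible} in the sense of \cite{GM}, that is, a smooth subbundle which is maximal non-negative at each point. The rank may then drop on an arbitrary closed set, and to any order. A basic example is sound propagation in a flow which leaves through part of a wall (Section~\ref{sec:sound}). We consider the problem
\begin{equation}\label{eq:CP}
\oS\Psi=f,\qquad \Psi|_{\partial\M}\in\oB,\qquad \Psi|_{\Sigma_0}=h ,
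\end{equation}
and call its first two equations the \emph{boundary problem}. Precise definitions are given in Section~\ref{sec:prelim}.

\begin{theorem}[Strong solutions]\label{thm:strong}
Let $\M\cong\RR\times\Sigma$ be a globally hyperbolic manifold with timelike boundary and let $\M_T=t^{-1}((0,T))$ be a time strip. Let $\oS$ be a Friedrichs system and let $\oB$ be future admissible.
\begin{itemize}
\item[(i)] If $\oS$ is hyperbolic, then \eqref{eq:CP} has exactly one strong solution in $\M_T$ for all compactly supported square integrable $f$ and $h$.
\item[(ii)] If $\oS$ is positive, then the boundary problem has a strong solution for every $f\in L^2(\M_T)$. If moreover $\Sigma$ is compact and $\sigma_\oS(dt)\ge0$ on $\Sigma_0\cup\Sigma_T$, then \eqref{eq:CP} has exactly one strong solution for every $f\in L^2(\M_T)$ and $h\in L^2(\Sigma_0)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Smooth solutions]\label{thm:smooth}
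Let $\oS$ be a symmetric hyperbolic system on a globally hyperbolic manifold $\M$ with timelike boundary, and let $\oB$ be future admissible. For all compatible data $f\in\Gamma_c(\M)$ and $h\in\Gamma_c(\Sigma_0)$, problem \eqref{eq:CP} has exactly one solution $\Psi$ which is smooth on $\{t\ge0\}$, up to the boundary. Its support lies in $J^+(\supp f\cup\supp h)$. On compatible data supported in a fixed compact set, the map $(f,h)\mapsto\Psi$ is continuous for the $C^\infty$ topologies.
\end{theorem}

These statements remove constant characteristic from the existence assertion of \cite[Theorem 1.1]{GM} and from the forward problem in \cite[Theorem 1.2]{GM}. The backward problem follows by time reversal. One-sided statements are the relevant ones here: if a future and a past admissible subbundle both exist along all of $\partial\M$, the rank is automatically locally constant.

It is natural to ask whether the smoothness of $\oB$ can be dropped too, so that the number of incoming modes may vary. The most favourable candidate is the \emph{incoming condition}, in which $\oB$ is pointwise the sum of the eigenspaces of $\sigma_\oS(\n^\flat)$ with non-negative eigenvalue. It is maximal non-negative for every system, and it reflects no outgoing component into an incoming one. Even for this condition the answer is negative.

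\begin{theorem}[Ill-posedness of the incoming condition]\label{thm:counter}
There are $T>0$ and a smooth, compactly supported family $N(t)$ of real symmetric $2\times2$ matrices of norm less than $1$ with the following properties on the Minkowski half-plane $\{x\ge0\}$.
\begin{itemize}
\item[(a)] For $\oS=\partial_t-N(t)\partial_x$ with the incoming condition, $f=0$ and some $h\in C_c^\infty((0,\infty);\CC^2)$, problem \eqref{eq:CP} has no strong solution in $\M_T$.
\item[(b)] For $\oS=\partial_t+N(T-t)\partial_x$ with the incoming condition, the problem with zero data has a non-zero weak solution $\Psi$ in $\M_T$. It satisfies $\int_0^T\ip{|\sigma_\oS(\n^\flat)|\Psi}{\Psi}|_{x=0}\,dt<\infty$.
\end{itemize}
\end{theorem}

Our strategy is as follows. Let $x$ be a boundary defining function and let $N$ be the boundary matrix. A tangential derivative $\partial_k$ of the equation produces the term $(\partial_kN)\partial_xu$. For constant rank this term can be removed by changing variables. In general it cannot, and the estimates of \cite{Ra85,Se96} are false (Section~\ref{sec:weight}). We estimate $\sqrt x\,\partial_xu$ together with $\partial_ku$. The weight produces an interior term of good sign, which absorbs $(\partial_kN)\partial_xu$ by a matrix form of Glaeser's inequality \cite{Gl}. This gives an energy inequality of every order $m\ge2$, proved in Section~\ref{sec:energy}. Norms of this type are familiar from the physical vacuum problem \cite{JM}. Section~\ref{sec:strip} deduces solvability for short times and an inequality for the adjoint. Theorems~\ref{thm:strong} and~\ref{thm:smooth} are proved in Section~\ref{sec:global}. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:counter}.

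\subsection*{Notation and convention}
\begin{itemize}
\item[-] $\E$ is a complex vector bundle with a positive definite fiber metric $\ip\cdot\cdot$. Real bundles are treated by complexification, and hyperbolic systems with indefinite fiber metric by \cite[Lemma 2.8]{GM}.
\item[-] $\Gamma_c$ denotes smooth sections with compact support, which may meet the boundary. $\Gamma_{c,\oB}$ denotes those with boundary values in $\oB$.
\item[-] $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ product and norm, and $\oS^\dagger$ is the formal adjoint of $\oS$.
\item[-] The symbol is normalized by $\oS(\phi\Psi)=\phi\,\oS\Psi+\sigma_\oS(d\phi)\Psi$.
\end{itemize}

\section{Geometric preliminaries}\label{sec:prelim}

By \cite{AFS}, a globally hyperbolic manifold with timelike boundary splits as $\M=\RR\times\Sigma$ with metric $-\beta^2dt^2+g_t$, and the slices $\Sigma_t$ are Cauchy hypersurfaces with boundary. We fix such a splitting. For compact $K$, the set $J^+(K)\cap\{t\le T\}$ is compact.

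\subsection{Friedrichs systems and admissible boundary conditions}

We follow \cite[Section 2]{GM}. A first-order operator $\oS$ on $\E$ is a \emph{symmetric system} if $\sigma_\oS(\xi)$ is Hermitian for every covector $\xi$. It is \emph{hyperbolic} if in addition $\sigma_\oS(\tau)>0$ for every timelike covector $\tau$ in the cone of $dt$. It is \emph{positive} if on each closed time strip $\oS+\oS^\dagger\ge2c$ for some constant $c>0$. A \emph{Friedrichs system} is a symmetric system which is hyperbolic or positive.

\begin{definition}
A smooth subbundle $\oB\subset\E|_{\partial\M}$ is \emph{future admissible} for a symmetric system $\oS$ if, at every boundary point, $\ip{\sigma_\oS(\n^\flat)\xi}{\xi}\ge0$ for all $\xi\in\oB$, and the rank of $\oB$ is the number of non-negative eigenvalues of $\sigma_\oS(\n^\flat)$.
\end{definition}

Only the direction of the outward conormal $\n^\flat$ matters, so this definition makes sense on any manifold with boundary. It fixes the number of negative eigenvalues and leaves the others free to vanish.

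For $\Psi\in\Gamma_{c,\oB}(\M)$, Green's identity gives
\begin{equation}\label{eq:green}
2\Re(\oS\Psi,\Psi)_{\M_T}\ge((\oS+\oS^\dagger)\Psi,\Psi)_{\M_T}+[\Psi]_T^2-[\Psi]_0^2,
\qquad [\Psi]_t^2:=\int_{\Sigma_t}\ip{\sigma_\oS(dt)\Psi}{\Psi}\,\beta\,d\mu_t .
\end{equation}
If $\oS$ is hyperbolic, $p\in\M$ and $0\le s\le t(p)$, then every smooth $\Psi$ with boundary values in $\oB$ satisfies
\begin{equation}\label{eq:cone}
\int_{J^-(p)\cap\Sigma_s}|\Psi|^2\le C_p\Big(\int_{J^-(p)\cap\Sigma_0}|\Psi|^2+\int_{J^-(p)\cap\{0\le t\le s\}}|\oS\Psi|^2\Big).
\end{equation}
This is \cite[Theorem 3.2]{GM}. It is stated there for constant characteristic, but its proof uses only Stokes' theorem on $J^-(p)$, the sign of the boundary terms and Gr\"onwall's lemma. The uniqueness and support assertions of Theorem~\ref{thm:smooth} follow from \eqref{eq:cone}.

\subsection{Solutions and compatible data}

\begin{definition}
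A section $\Psi\in L^2(\M_T)$ is a \emph{strong solution of the boundary problem} if there are smooth $\Psi_k\in L^2(\M_T)$ with boundary values in $\oB$ such that $\Psi_k\to\Psi$ and $\oS\Psi_k\to f$ in $L^2(\M_T)$. Suppose that $\sigma_\oS(dt)\ge0$ on $\Sigma_0$. Then $\Psi$ is a \emph{strong solution of \eqref{eq:CP}} if the $\Psi_k$ can be chosen smooth on the closed strip and such that also $[\Psi_k-h]_0\to0$.
\end{definition}

The first notion is that of \cite[Definition 4.3]{GM}. It does not involve $h$, so we use the second one for uniqueness. A \emph{weak solution with zero data} is a $\Psi\in L^2(\M_T)$ with $(\Psi,\oS^\dagger\Phi)=0$ for every smooth compactly supported $\Phi$ on the closed strip which vanishes on $\Sigma_T$ and has boundary values in $\oB^\dagger:=(\sigma_\oS(\n^\flat)\oB)^\perp$.

Let $\oS$ be hyperbolic, $f\in\Gamma_c(\M)$ and $h\in\Gamma_c(\Sigma_0)$. The equation determines the Taylor series of a solution along $\Sigma_0$. By Borel's lemma there is $\Psi_0\in\Gamma_c(\M)$ such that
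\begin{equation}\label{eq:borel}
\Psi_0|_{\Sigma_0}=h,\qquad f-\oS\Psi_0\ \text{ vanishes to infinite order on }\Sigma_0 .
\end{equation}
The data are \emph{compatible} if the $\oB^\perp$-component of $\Psi_0|_{\partial\M}$ vanishes to infinite order on $\partial\Sigma_0$. These are the compatibility conditions of \cite[Section 4.3]{GM}, and they are necessary for a smooth solution. When they hold, we extend that component through a collar of $\partial\Sigma$ and subtract it. Thus \eqref{eq:borel} can be achieved with $\Psi_0\in\Gamma_{c,\oB}(\M)$.

\subsection{The local model}

Let $\HH=\{(x,y):x\ge0,\ y\in\RR^d\}$, with $y_1=t$ and $\partial_k=\partial/\partial y_k$. Fix a subspace $B\subset\CC^r$ and let $\Pi$ be the orthogonal projection onto $B^\perp$.

\begin{definition}
A \emph{model operator} is an operator
\[
L=-N(y)\partial_x+Z,\qquad Z=\partial_t+xA_0\partial_x+\sum_{k=2}^dA_k\partial_k+A ,
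\]
with the following properties. The matrices $A_0,A_k,A$ are smooth and compactly supported in $\HH$, and $A_0,A_k$ are Hermitian. The matrix $N$ is smooth, Hermitian and constant outside a compact set. For some $\kappa>0$ and all $y$,
\begin{equation}\label{eq:adm}
N(y)\ge0\text{ on }B,\qquad N(y)\text{ has }\dim B^\perp\text{ eigenvalues}\le-\kappa .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:model}
Let $X$ be a manifold with boundary. Let $\oS$ be a symmetric system on $\RR\times X$ with $\sigma_\oS(dt)>0$, and let $\oB$ be future admissible. Near each boundary point there are coordinates and a frame in which $\oB$ is a constant subspace $B$ and $\sigma_\oS(dt)^{-1}\oS$ agrees with a model operator.
\end{lemma}

\begin{proof}
The operator $\sigma_\oS(dt)^{-1}\oS$ is symmetric for the metric $\ip{\sigma_\oS(dt)\cdot}{\cdot}$ and has the same boundary form as $\oS$. Choose product coordinates centered at the point, and a frame which is orthonormal for this metric and whose first vectors span $\oB$ on the boundary. Write the coefficient of $\partial_x$ as $-N(y)+xA_0$. Then $N$ is a positive multiple of the boundary matrix. Its negative eigenvalues are constant in number, so they stay away from zero on a small closed ball. Hence \eqref{eq:adm} holds on that ball.

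Multiply $A_0,A_k,A$ by a cutoff function and replace $N(y)$ by $N(\chi(y)y)$, where $0\le\chi\le1$ is supported in the ball and equals $1$ near $0$. This preserves \eqref{eq:adm}.
\end{proof}

\section{Energy inequality}\label{sec:energy}

Let $\mathcal S(\HH)$ be the space of restrictions to $\HH$ of Schwartz functions. We write $(\cdot,\cdot)_\partial$ and $\|\cdot\|_\partial$ for the $L^2$ product and norm on $\{x=0\}$. Put $u_{j\alpha}=\partial_x^j\partial_y^\alpha u$ and, for $\lambda\ge1$,
\[
\|u\|_{m,\lambda}^2=\sum_{j+|\alpha|\le m}\lambda^{2(m-j-|\alpha|)}\|x^{j/2}u_{j\alpha}\|^2,
\qquad \|u\|_m=\|u\|_{m,1}.
\]
Hardy's inequality reads $\int_0^\infty x^a|g|^2\le4(a+1)^{-2}\int_0^\infty x^{a+2}|g'|^2$ for $a\ge0$. Applying it $j-a$ times gives
\begin{equation}\label{eq:hardy}
\|x^{a/2}u_{j\alpha}\|\le C\|u\|_{2j-a+|\alpha|}\qquad\text{for integers }0\le a\le j .
\end{equation}
In particular $\|u\|_{H^k}\le C\|u\|_{2k}$. The main result of this section is the following.

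\begin{theorem}[Energy inequality]\label{thm:energy}
Let $L$ be a model operator and let $m\ge2$. There are constants $C_m,\lambda_m$ such that
\[
\lambda\|u\|_{m,\lambda}\le C_m\|(L+\lambda)u\|_{m,\lambda}
\]
for all $\lambda\ge\lambda_m$ and all $u\in\mathcal S(\HH)$ with $\Pi u|_{x=0}=0$. The constants depend only on $m,d,r,\kappa$, on $Z$ and on a bound for the $C^m$ norm of $N$.
\end{theorem}

We need two lemmas. The first one splits $\partial_kN$. The bound on $R'$ in its proof is the classical Lipschitz estimate for matrix square roots \cite{Fre,PS68}.

\begin{lemma}\label{lem:matrix}
Assume \eqref{eq:adm} and that $N(y)$ is positive definite on $B$ for all $y$. Set
\[
P=(1-\Pi)N(1-\Pi)+\Pi .
\]
There are $c,C>0$, depending only on $r$, $\kappa$ and a bound for the $C^2$ norm of $N$, such that:
\begin{itemize}
\item[(i)] $\ip{N\xi}{\xi}\ge c\ip{P\xi}{\xi}-C|N\xi|^2$ for all $\xi\in\CC^r$;
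\item[(ii)] for each $k$ there is a smooth matrix $T_k(y)$ with
\[
\partial_kN=T_k+T_k^*,\qquad |T_k^*\xi|^2\le C\ip{P\xi}{\xi},\qquad|\partial_kT_k|\le C .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V$ be the span of the eigenvectors of $N(y)$ with eigenvalue $\le-\kappa$. Then $\CC^r=B\oplus V$ by \eqref{eq:adm}. For $\xi=b+v$ in this decomposition we have $|\Pi\xi|\le|v|$ and
\[
\ip{N\xi}{\xi}=\ip{Nb}{b}-\ip{Nv}{v}+2\Re\ip{N\xi}{v}\ge\frac\kappa2|\Pi\xi|^2-\frac2\kappa|N\xi|^2 .
\]
Expanding the definition of $P$ gives $\ip{P\xi}{\xi}\le\ip{N\xi}{\xi}+|N\xi|^2+C|\Pi\xi|^2$. The two inequalities imply (i).

(ii) Since $P>0$, the matrix $R=P^{1/2}$ is smooth. Let a prime denote $\partial_k$. For a constant unit vector $\xi$, the function $\phi=\ip{P\xi}{\xi}$ is non-negative, so Taylor's formula gives $|\phi'|^2\le2\phi\sup|\phi''|$.

Fix a point and an orthonormal eigenbasis of $R$ at that point, with eigenvalues $\rho_a>0$. Apply the last inequality to vectors in the span of the $a$-th and $b$-th basis vectors and polarize. This yields $|P'_{ab}|\le C(\rho_a+\rho_b)$. From $P'=RR'+R'R$ we get $P'_{ab}=(\rho_a+\rho_b)R'_{ab}$, so $|R'|\le C$. From $P''=RR''+R''R+2R'^2$ we then get $(\rho_a+\rho_b)|R''_{ab}|\le C$, so $|RR''|\le C$. Hence $(RR')'=R'^2+RR''$ is bounded.

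Finally, $N=P+\Pi W+W^*\Pi$ with $W=N-\frac12N\Pi-\frac12$. Put $T_k=RR'+\Pi W'$. Then $N'=T_k+T_k^*$ and $|T_k'|\le C$. Moreover $|T_k^*\xi|\le C(|R\xi|+|\Pi\xi|)\le C|R\xi|$, because $P\ge\Pi$.
\end{proof}

The matrix $\partial_kT_k$ is only bounded, and the second lemma deals with this. It rests on the following case of the Coifman--Meyer theorem \cite{CM,GT}. If $\mu$ is smooth and homogeneous of degree zero on $\RR^{2d}\setminus\{0\}$, then
\[
\mathcal B_\mu(a,b)(y)=(2\pi)^{-2d}\iint e^{iy\cdot(\eta+\zeta)}\mu(\eta,\zeta)\,\hat a(\eta)\hat b(\zeta)\,d\eta\,d\zeta
\]
is bounded from $L^2(\RR^d)\times L^2(\RR^d)$ to $L^1(\RR^d)$.

\begin{lemma}\label{lem:CM}
Let $g\in\mathcal S(\HH)$, $v=\partial_lg$ and $\Delta=\sum_k\partial_k^2$. For every bounded measurable matrix $K(y)$,
\[
\|v\|_\partial^2\le2\|\partial_xg\|\,\|\Delta g\|,\qquad
|(Kv,\partial_xv)|\le C\|K\|_{L^\infty}\|\partial_xg\|\,\|\Delta g\| .
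\]
\end{lemma}

\begin{proof}
The first bound follows from $\sum_k\|\partial_kg\|_\partial^2=2\Re(\partial_xg,\Delta g)$. For the second, let $a$ be a component of $g$ and $b$ a component of $\bar g$. Let $\mu_1,\mu_2,\mu_3$ be $|\eta|^2$, $|\zeta|^2$, $\eta_l\zeta_l$, each divided by $|\eta|^2+|\zeta|^2$. Write the product as $\mathcal B_{\mu_1}+\mathcal B_{\mu_2}$ and integrate the second part by parts in $x$. Comparing symbols, we find
\[
\int_0^\infty\partial_la\;\partial_x\partial_lb\,dx
=\int_0^\infty\big(\mathcal B_{\mu_3}(\Delta a,\partial_xb)-\mathcal B_{\mu_3}(\partial_xa,\Delta b)\big)dx
-\mathcal B_{\mu_2}(\partial_la,\partial_lb)\big|_{x=0}.
\]
By the Coifman--Meyer theorem and the first bound, the right-hand side has $L^1(\RR^d)$ norm at most $C\|\partial_xg\|\|\Delta g\|$. Since $K$ does not depend on $x$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
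We may replace $N$ by $N+\varepsilon$ and $\kappa$ by $\kappa/2$, and let $\varepsilon\downarrow0$ at the end. So we assume that Lemma~\ref{lem:matrix} applies. Put $f=(L+\lambda)u$ and
\[
D_{0\alpha}=(Pu_{0\alpha},u_{0\alpha})_\partial,\qquad
D_{j\alpha}=(x^{j-1}Pu_{j\alpha},u_{j\alpha})\quad(j\ge1).
\]
These quantities are non-negative. Fix $n\le m$ and $(j,\alpha)$ with $j+|\alpha|=n$, and write $U=u_{j\alpha}$. Constants are independent of $\lambda$ and $\varepsilon$.

\smallskip
\emph{Step 1: commutation.} Let $e_k$ be the $k$-th unit multi-index. We claim that
\begin{equation}\label{eq:comm}
(L+\lambda)U=f_{j\alpha}+\sum_k\alpha_k(\partial_kN)\,u_{j+1,\alpha-e_k}+w,\qquad\|x^{j/2}w\|\le C\|u\|_n .
\end{equation}
The remaining commutator terms from $N\partial_x$ are multiples of $(\partial^\gamma N)u_{j+1,\alpha-\gamma}$ with $|\gamma|\ge2$. They obey the bound by \eqref{eq:hardy}. The terms from $Z$ have compactly supported coefficients. They involve either $u_{j'\alpha'}$ with $j'\le j$ and $j'+|\alpha'|\le n$, or $xu_{j+1,\alpha'}$ with $|\alpha'|<|\alpha|$. They obey the bound because $x$ is bounded on the support of the coefficients. In the same way, $\|Zu\|_{n-1}\le C\|u\|_n$ for $n\ge1$.

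\smallskip
\emph{Step 2: the terms of good sign.} The principal coefficients of $Z$ are Hermitian and $Z$ is tangent to the boundary, so $|\Re(x^jZU,U)|\le C\|x^{j/2}U\|^2$. Next,
\[
-2\Re(x^jN\partial_xU,U)=
\begin{cases}(NU,U)_\partial,&j=0,\\ j\,(x^{j-1}NU,U),&j\ge1.\end{cases}
\]
For $j=0$ this equals $D_{0\alpha}$, since $U$ has boundary values in $B$. For $j\ge1$, Lemma~\ref{lem:matrix}(i) bounds it below by $cD_{j\alpha}-C\|x^{(j-1)/2}NU\|^2$. The difference $NU-(N\partial_xu)_{j-1,\alpha}$ is a combination of terms $(\partial^\gamma N)u_{j,\alpha-\gamma}$ with $|\gamma|\ge1$. Hence \eqref{eq:hardy} gives
\[
\|x^{(j-1)/2}NU\|\le\|N\partial_xu\|_{n-1}+C\|u\|_n .
\]
Pairing \eqref{eq:comm} with $x^jU$, we obtain
\begin{equation}\label{eq:level}
2\lambda\|x^{j/2}U\|^2+cD_{j\alpha}\le C\big(\|f\|_n\|u\|_n+\|u\|_n^2+\|N\partial_xu\|_{n-1}^2\big)+2\sum_k\alpha_kI_k ,
\end{equation}
where $I_k=\Re(x^j(\partial_kN)u_{j+1,\alpha-e_k},U)$. For $n=0$ the term with $N\partial_xu$ is absent.

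\smallskip
\emph{Step 3: the critical terms.} Let $\alpha_k\ge1$ and $v=u_{j,\alpha-e_k}$, so that $U=\partial_kv$. Since $T_k$ does not depend on $x$, we have the pointwise identity
\[
\ip{T_k\partial_xv}{\partial_kv}-\ip{T_k\partial_kv}{\partial_xv}
=\partial_x\ip{T_kv}{\partial_kv}-\partial_k\ip{T_kv}{\partial_xv}+\ip{(\partial_kT_k)v}{\partial_xv}.
\]
Together with $\partial_kN=T_k+T_k^*$, it gives
\begin{equation}\label{eq:swap}
I_k=2\Re(x^jT_k^*\partial_xv,U)+\Re\int_\HH x^j\partial_x\ip{v}{T_k^*U}+\Re(x^j(\partial_kT_k)v,\partial_xv).
\end{equation}
By Lemma~\ref{lem:matrix}(ii), the first term is at most $CD_{j+1,\alpha-e_k}^{1/2}\|u\|_n$ in modulus. For the other two we distinguish three cases.

Let $j\ge1$. Then $\|x^{(j-1)/2}v\|\le C\|u\|_n$ by \eqref{eq:hardy}. The second term equals $-j\Re(x^{j-1}v,T_k^*U)$, so it is bounded by $C\|u\|_nD_{j\alpha}^{1/2}$. The third is bounded by $C\|x^{(j-1)/2}v\|\,\|x^{(j+1)/2}\partial_xv\|\le C\|u\|_n^2$.

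Let $j=0$ and $n\ge2$. The second term equals $-\Re(v,T_k^*U)_\partial$, so it is bounded by $C\|v\|_\partial D_{0\alpha}^{1/2}$. We can write $v=\partial_lg$, where $g$ is a tangential derivative of $u$ of order $n-2$. By \eqref{eq:hardy}, $\|\partial_xg\|+\|\Delta g\|\le C\|u\|_n$. Lemma~\ref{lem:CM} then bounds both $\|v\|_\partial^2$ and the third term by $C\|u\|_n^2$.

Let $j=0$ and $n=1$. The second term is again bounded by $C\|v\|_\partial D_{0\alpha}^{1/2}$. Now $v=u$, so both $\|v\|_\partial^2$ and the third term are bounded by $C\|u\|\|\partial_xu\|\le C\|u\|_0\|u\|_2$.

Put $E_n=\|u\|_n$ for $n\ne1$ and $E_1^2=\|u\|_1^2+\|u\|_0\|u\|_2$. In all cases we have shown that
\[
|I_k|\le C\big(D_{j+1,\alpha-e_k}^{1/2}+D_{j\alpha}^{1/2}\big)E_n+CE_n^2 .
\]

\emph{Step 4: summation.} Sum \eqref{eq:level} over $j+|\alpha|=n$. Every $D$ occurring on the right also occurs on the left, so Young's inequality gives
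\begin{equation}\label{eq:leveln}
\lambda\sum_{j+|\alpha|=n}\|x^{j/2}u_{j\alpha}\|^2\le C\big(\|f\|_n\|u\|_n+E_n^2+\|N\partial_xu\|_{n-1}^2\big).
\end{equation}
Let $Y=\|u\|_{m,\lambda}$ and $F=\|f\|_{m,\lambda}$. We have $\lambda^{m-n}E_n\le CY$ for all $n\le m$. For $n=1$ this uses $m\ge2$ and $\lambda^{2(m-1)}=\lambda^m\lambda^{m-2}$. The equation $N\partial_xu=Zu+\lambda u-f$ gives
\[
\lambda^{m-n}\|N\partial_xu\|_{n-1}\le C(Y+F/\lambda).
\]
Multiply \eqref{eq:leveln} by $\lambda^{2(m-n)}$ and sum over $n$. The result is $\lambda Y^2\le C(FY+Y^2+F^2/\lambda^2)$. For large $\lambda$ this implies $\lambda Y\le CF$.
\end{proof}

\section{Well-posedness in a short time strip}\label{sec:strip}

\subsection{Smooth solutions}

We use the classical non-characteristic theory \cite{LP,RM} in the following form. Let $L$ be a model operator with $N(y)$ invertible for all $y$, and let $f\in C_c^\infty(\HH)$. Then $Lu=f$, $\Pi u|_{x=0}=0$ has a unique smooth solution which vanishes in the distant past. It propagates from $\supp f$ into the future, with a speed bounded in terms of the supremum of the principal coefficients.

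\begin{proposition}\label{prop:model}
For every model operator $L$ and every $f\in C_c^\infty(\HH)$, there is a smooth solution of $Lu=f$, $\Pi u|_{x=0}=0$. It propagates from $\supp f$ into the future, with a speed bounded independently of $f$.
\end{proposition}

\begin{proof}
For $0<\varepsilon\le\kappa/2$, let $L_\varepsilon$ be obtained by replacing $N$ with $N+\varepsilon$. By \eqref{eq:adm}, the eigenvalues of $N$ are either $\le-\kappa$ or $\ge0$. So $L_\varepsilon$ is a model operator with invertible boundary matrix. Let $u_\varepsilon$ be the corresponding solution. Its speed of propagation is bounded uniformly in $\varepsilon$.

For large $t$ the equation reads $\partial_tu_\varepsilon=(N_\infty+\varepsilon)\partial_xu_\varepsilon$ with a constant matrix $N_\infty$. For such $t$, each tangential derivative solves the same problem and has non-increasing spatial $L^2$ norm, and the normal derivatives are recovered from the equation. Thus all derivatives of $u_\varepsilon$ are bounded. By the finite speed of propagation, $e^{-\lambda t}u_\varepsilon\in\mathcal S(\HH)$ for every $\lambda>0$.

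Now $(L_\varepsilon+\lambda)(e^{-\lambda t}u_\varepsilon)=e^{-\lambda t}f$. Theorem~\ref{thm:energy} with $m=2k$, together with \eqref{eq:hardy}, bounds $u_\varepsilon$ in $H^k_{\rm loc}(\HH)$ uniformly in $\varepsilon$, for every $k\ge1$. A subsequence converges in $C^\infty(\HH)$ as $\varepsilon\to0$, and its limit is the required solution.
\end{proof}

\begin{proposition}\label{prop:short}
Let $X,\oS,\oB$ be as in Lemma~\ref{lem:model} and let $K\subset\RR\times X$ be compact. There is $\delta>0$ with the following property. For every $\tau\in\RR$ and every smooth $f$ supported in $K\cap\{t\ge\tau\}$, there is $\Psi\in\Gamma_{c,\oB}$, supported in $\{t\ge\tau\}$, such that $\oS\Psi=f$ for $t\le\tau+\delta$.
\end{proposition}

\begin{proof}
Cover $K$ by finitely many charts, each of which is either interior or as in Lemma~\ref{lem:model}. Choose a subordinate partition of unity $\phi_i$ on $K$ with compact supports. Solve the equation with source $\phi_if$ in the $i$-th chart, using Proposition~\ref{prop:model} or, in interior charts, the Cauchy theory without boundary. The speeds of propagation are finite. Hence there is $\delta>0$, independent of $\tau$ and $f$, such that for $t\le\tau+2\delta$ each solution is supported in a compact subset of its chart. Add these solutions and multiply by a function of $t$ which equals $1$ for $t\le\tau+\delta$ and $0$ for $t\ge\tau+2\delta$.
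\end{proof}

\subsection{An inequality for the adjoint}

When the rank varies, $\oB^\dagger$ is not a subbundle and its smooth sections are not a convenient class of test functions. We work with the Hilbert space adjoint instead.

\begin{proposition}\label{prop:adjoint}
Let $\oS$ be any symmetric system on a manifold with boundary $X$ equipped with a smooth positive density, and let $\oB$ be future admissible. Let $\oS_\oB$ be the operator $\oS$ in $L^2(X)$ with domain $\Gamma_{c,\oB}(X)$. Then every compactly supported $v\in\dom\oS_\oB^*$ satisfies
\[
2\Re(\oS_\oB^*v,v)\ge((\oS+\oS^\dagger)v,v).
\]
\end{proposition}

\begin{proof}
After subtracting the zero-order term $\frac12(\oS+\oS^\dagger)$, we may assume $\oS^\dagger=-\oS$. We introduce an auxiliary time $s$ and consider $\partial_s+\oS$ on $\RR\times X$. The pull-back of $\oB$ is future admissible for this system.

Let $K_0$ be a compact neighborhood of $\supp v$ and let $h$ be smooth with support in $K_0\setminus\partial X$. Borel's lemma gives $u_0$, supported in $[-1,1]\times\supp h$, such that $u_0(0)=h$ and $(\partial_s+\oS)u_0$ vanishes to infinite order at $s=0$. Apply Proposition~\ref{prop:short}, with $K=[0,1]\times K_0$, to the source $-\mathbf 1_{s\ge0}(\partial_s+\oS)u_0$ and add $u_0$. We obtain a smooth compactly supported $u$ with
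\[
\partial_su+\oS u=0\ \text{ on }[0,\delta],\qquad u(0)=h,\qquad u(s)\in\Gamma_{c,\oB}(X),
\]
where $\delta$ does not depend on $h$. By Green's identity and the definition of the adjoint,
\begin{equation}\label{eq:semi}
\|u(s)\|\le\|u(0)\|,\qquad (v,u(0))-(v,u(s))=\int_0^s(\oS_\oB^*v,u(s'))\,ds' .
\end{equation}

Let $h$ run through a sequence converging to $v$ in $L^2$. The first relation, applied to differences, shows that the solutions converge in $C([0,\delta];L^2)$. The limit $u$ satisfies \eqref{eq:semi} and $u(0)=v$. Therefore
\[
\int_0^s\Re(\oS_\oB^*v,u(s'))\,ds'=\|v\|^2-\Re(v,u(s))\ge0 .
\]
Divide by $s$ and let $s\downarrow0$.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Uniqueness and the support property follow from \eqref{eq:cone}. Choose $\Psi_0\in\Gamma_{c,\oB}(\M)$ satisfying \eqref{eq:borel}. The section $F=\mathbf 1_{t\ge0}(f-\oS\Psi_0)$ is smooth. It suffices to solve $\oS u=F$ with boundary values in $\oB$ and $u=0$ for $t\le0$.

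Fix $T>0$ and a function $\phi\in C_c^\infty(\M)$ equal to $1$ on $J^+(\supp F)\cap\{t\le T\}$. Let $\delta$ be given by Proposition~\ref{prop:short} for $K=\supp\phi\cup\supp F$. Suppose that $u\in\Gamma_{c,\oB}(\M)$ vanishes for $t\le0$ and solves $\oS u=F$ for $t\le\tau$, where $0\le\tau\le T$. For $\tau=0$ we can take $u=0$. By \eqref{eq:cone}, $\phi u=u$ for $t\le\tau$. Hence $F-\oS(\phi u)$ is supported in $K\cap\{t\ge\tau\}$. Adding to $\phi u$ the solution for this source, we replace $\tau$ by $\tau+\delta$. After finitely many steps we reach $T$. By uniqueness, the solutions for different $T$ patch together.

The compatible data supported in a given compact set form a Fr\'echet space. By uniqueness the solution map has closed graph, so it is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(i) Uniqueness follows by applying \eqref{eq:cone} to the difference of two approximating sequences. For existence, approximate $f$ and $h$ in $L^2$ by smooth data which are supported in a fixed compact set and vanish near $\partial\M$. Such data are compatible. The solutions from Theorem~\ref{thm:smooth} are supported in a fixed compact subset of the closed strip. By \eqref{eq:green} and Gr\"onwall's lemma they form a Cauchy sequence in $L^2(\M_T)$.

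\smallskip
(ii) \emph{The boundary problem.} Take $X=\M_T$. By Proposition~\ref{prop:adjoint}, $c\|v\|\le\|\oS_\oB^*v\|$ for all compactly supported $v\in\dom\oS_\oB^*$. The Riesz representation theorem gives $\Psi\in L^2(\M_T)$ with $(\Psi,\oS_\oB^*v)=(f,v)$ for all such $v$.

Let $\phi\in C_c^\infty(X)$ be real and let $v\in\dom\oS_\oB^*$ be arbitrary. Then $\phi v\in\dom\oS_\oB^*$ and $\oS_\oB^*(\phi v)=\phi\,\oS_\oB^*v-\sigma_\oS(d\phi)v$. Hence
\[
(\phi\Psi,\oS_\oB^*v)=(\phi f+\sigma_\oS(d\phi)\Psi,v).
\]
So $\phi\Psi$ lies in the domain of the closure $\oS_\oB^{**}$, which maps it to $\phi f+\sigma_\oS(d\phi)\Psi$.

Choose a locally finite partition of unity $(\phi_i)_{i\ge1}$ on $X$ with compact supports. Approximate $\phi_i\Psi$ in the graph norm, within $2^{-i}/k$, by $u_{ik}\in\Gamma_{c,\oB}(X)$. Using cutoffs equal to $1$ near $\supp\phi_i$, we can arrange that the supports of the $u_{ik}$ are locally finite in $i$. Since $\sum_id\phi_i=0$, the sections $\Psi_k=\sum_iu_{ik}$ satisfy $\|\Psi_k-\Psi\|\le1/k$ and $\|\oS\Psi_k-f\|\le1/k$.

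\smallskip
\emph{The Cauchy problem.} Let $\Sigma$ be compact and $\sigma_\oS(dt)\ge0$ on $\Sigma_0\cup\Sigma_T$. From \eqref{eq:green} we get
\begin{equation}\label{eq:pos}
c\|u\|_{\M_T}^2\le c^{-1}\|\oS u\|_{\M_T}^2+[u]_0^2,\qquad u\in\Gamma_{c,\oB}(\M).
\end{equation}
This proves uniqueness. Let $\mathcal D$ be the set of $u\in\Gamma_{c,\oB}(\M)$ which vanish near $\Sigma_0$. We claim that $\oS\mathcal D$ is dense in $L^2(\M_T)$.

Let $v\in L^2(\M_T)$ be orthogonal to $\oS\mathcal D$, and extend it by zero to $\M$. Let $\chi(t)$ vanish for $t\le\varepsilon$, equal $1$ for $t\ge2\varepsilon$, and satisfy $0\le\chi'\le2/\varepsilon$. For $u\in\Gamma_{c,\oB}(\M)$ we have $\chi u\in\mathcal D$, and therefore $(\chi v,\oS u)=-(\chi'\sigma_\oS(dt)v,u)$. So Proposition~\ref{prop:adjoint} applies to $\chi v$ on $X=\M$. Since $\sigma_\oS(dt)\ge-Ct$ for small $t\ge0$, it gives
\[
c\|\chi v\|^2\le-(\chi\chi'\sigma_\oS(dt)v,v)\le C\int_{\{0<t<2\varepsilon\}}|v|^2 .
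\]
Letting $\varepsilon\to0$ we find $v=0$, which proves the claim.

Now choose $w_k\in\Gamma_c(\M)$, vanishing near $\partial\M$, with $w_k|_{\Sigma_0}\to h$ in $L^2$. Choose $u_k\in\mathcal D$ with $\|\oS(u_k+w_k)-f\|_{\M_T}\le1/k$. By \eqref{eq:pos}, the sequence $u_k+w_k$ converges to a strong solution.
\end{proof}

\begin{remark}
For positive systems which are not hyperbolic, we make no uniqueness claim when $\Sigma$ is non-compact.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Sound in a flow with an outlet}\label{sec:sound}

Let $\Omega$ be a smooth bounded Euclidean domain of dimension at least $2$. Let $u_0$ be a smooth, possibly time-dependent vector field, and let $c_0>0$ be a constant with $c_0+|u_0|<1$. The system
\[
\oS(p,w)=\big(\partial_tp+u_0\cdot\nabla p+c_0\operatorname{div}w,\ \ \partial_tw+u_0\cdot\nabla w+c_0\nabla p\big)
\]
is symmetric hyperbolic on $\RR\times\overline\Omega$ with the Minkowski metric. Its boundary matrix has the eigenvalues $\nu\pm c_0$ and $\nu$, where $\nu=u_0\cdot\n$. If $0\le\nu<c_0$, exactly one eigenvalue is negative.

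For a smooth function $\zeta\ge0$, the boundary form on $\oB=\{w\cdot\n=\zeta p\}$ equals $\nu(|p|^2+|w|^2)+2c_0\zeta|p|^2\ge0$. So $\oB$ is future admissible, and Theorem~\ref{thm:smooth} applies. The rank drops on the wall $\{\nu=0\}$, which may be any closed subset of the boundary.

\subsection{The weight $\sqrt x$ is optimal}\label{sec:weight}

Consider $\partial_t-z^2\partial_x$ for $x\ge0$ and $z$ near $0$. Here $B=\CC$ is future admissible, and the solution is $u=h(x+tz^2,z)$. Take
\[
h=e^{i\omega x}\phi(x/\varepsilon^2,z/\varepsilon),\qquad 0\ne\phi\in C_c^\infty((4,5)\times(1,2)).
\]
For fixed $\varepsilon$ and large $\omega$ we have
\[
\|\partial_z^mu|_{t=1}\|\ge c\,(\varepsilon\omega)^m\|h\|,\qquad
\|(x^\theta\partial_x)^mh\|\le C(\varepsilon^{2\theta}\omega)^m\|h\|,
\]
with $c,C$ independent of $\varepsilon$. Every term with fewer than $m$ derivatives in $x$ is $O(\omega^{m-1})$. Letting first $\omega\to\infty$ and then $\varepsilon\to0$, we see that the norm of order $m\ge1$ built from $\partial_z$ and $x^\theta\partial_x$ is not propagated if $\theta>1/2$. In particular, neither the conormal norms of \cite{Ra85} nor the norms $H^m_*$ of \cite{Se96} are propagated.

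\subsection{An ill-posed incoming condition}

The construction combines two known ideas: rotating a vector with small loss by many nearby projections, as in the quantum Zeno effect \cite{AV}, and iterating a rearrangement through all scales in finite time, as in \cite{De}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $\oS=\partial_t-N(t)\partial_x$ the boundary matrix is $N(t)$. Fix a smooth function of integral $1$ which is positive on $(0,1)$ and zero elsewhere. For an interval $I$, let $\rho_I$ be its rescaling to $I$, again of integral $1$.

Given a unit vector $e\in\RR^2$ and $a\in\RR$, the \emph{step} $(e,a)$ on $I$ is the choice $N(t)=a\rho_I(t)\,ee^{\top}$. We solve the problem with the incoming condition by characteristics. A step leaves the $e^\perp$-component unchanged. It replaces the $e$-component $\phi(x)$ by $\phi(x+a)$, where $\phi$ is extended by zero to negative arguments. Thus a step is a contraction of $L^2((0,\infty);\CC^2)$, and its adjoint is the step $(e,-a)$. For $a>0$, the step $(e,a)$ followed by $(e,-a)$ erases the $e$-component on $(0,a)$ and changes nothing else.

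\smallskip
\emph{One stage.} Let $k\ge1$, $\ell_k=2^{-k}$ and $n=k^2$. Suppose that the state is $\psi_k=b_k\mathbf 1_{(0,2\ell_k)}e$, with $b_k>0$ and a real unit vector $e$. Let $e_i$ be the rotation of $e$ by the angle $i\pi/(2n)$. For $i=1,\dots,n$ in turn, erase the $e_i^\perp$-component on $(0,\ell_k)$. The state becomes
\[
b_k\big(\gamma_k\mathbf 1_{(0,\ell_k)}e_n+\mathbf 1_{(\ell_k,2\ell_k)}e\big),\qquad\gamma_k=\cos^n\frac{\pi}{2n},\qquad e_n\perp e .
\]
Now apply the step $(e,\ell_k)$. The result is $\psi_{k+1}=b_k\mathbf 1_{(0,\ell_k)}(\gamma_ke_n+e)$, which has the same form as $\psi_k$ and half its width. Moreover,
\[
\frac{\|\psi_{k+1}\|^2}{\|\psi_k\|^2}=\frac{1+\gamma_k^2}{2}\ge\max\Big(\frac12,\,1-\frac{\pi^2}{8k^2}\Big).
\]
Start from a state $\psi_1$ of norm $1$. Then $\|\psi_k\|\ge c$ for all $k$ and some $c>0$.

\smallskip
\emph{The coefficient.} Stage $k$ has $2k^2+1$ steps, and we give each of them the duration $\tau k^{-4}$. We perform the stages consecutively, stage $k$ starting at time $t_k$, with $t_1=0$. Then $t_k$ increases to a finite limit $T$. During stage $k$,
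\[
|\partial_t^jN|\le C_j2^{-k}(k^4/\tau)^{j+1},
\]
which tends to $0$ as $k\to\infty$. So $N$, extended by zero outside $(0,T)$, is smooth. For large $\tau$ we have $|N|<1$. Let $U(t,s)$, for $0\le s\le t<T$, be the contractive evolution given by the characteristics, so that $U(t_k,0)\psi_1=\psi_k$.

\smallskip
(a) Choose $h\in C_c^\infty((0,\infty);\CC^2)$ with $\|h-\psi_1\|\le c/2$. Then $U(t_k,0)h$ has norm at least $c/2$ on $(0,2\ell_k)$. Integration along characteristics shows that every smooth $u$ satisfying the boundary condition obeys
\[
\|u(t)-U(t,0)h\|\le\|u(0)-h\|+\int_0^t\|\oS u(s)\|\,ds,\qquad t<T .
\]
If a strong solution existed, the right-hand side would be at most $c/4$ for all $t<T$, for some $u$ smooth on the closed strip. Then $\|u(t_k)\|_{L^2(0,2\ell_k)}\ge c/4$ for all $k$. This is impossible, since $u$ is bounded on $[0,T]\times[0,1]$.

\smallskip
(b) Choose a subsequence of $k$ along which $U(t_k,t_j)^*\psi_k$ converges weakly for every $j$, say to $v_j$. Then $V(t)=U(t_j,t)^*v_j$, for $t\le t_j$, is well defined on $[0,T)$. It satisfies $\|V(t)\|\le1$ and
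\[
(V(t),U(t,0)\psi_1)=\lim_k\|\psi_k\|^2\ge c^2,
\]
so it never vanishes. It is supported in $\{x\le\int_t^T|N|\}$, and hence tends weakly to $0$ as $t\uparrow T$.

Put $\Psi(t)=V(T-t)$. The adjoint of the step $(e,a)$ is $(e,-a)$. So on each interval $[t',T]$ with $t'>0$, the section $\Psi$ is the solution by characteristics of $\oS=\partial_t+N(T-t)\partial_x$ with the incoming condition. For every test section $\Phi$ it follows that
\[
(\Psi,\oS^\dagger\Phi)_{\{t'<t<T\}}=(\Psi(t'),\Phi(t'))\longrightarrow0\qquad\text{as }t'\downarrow0 .
\]
Thus $\Psi$ is a non-zero weak solution with zero data. The boundary integral in (b), taken over $(t',T)$, equals $\|\Psi(t')\|^2-\|\Psi(T)\|^2\le1$.
\end{proof}

\begin{remark}
In this example the numbers of positive and of negative eigenvalues both vary. If the number of negative eigenvalues is constant, the incoming condition is a future admissible subbundle, and Theorem~\ref{thm:strong} excludes (a). If the number of positive eigenvalues is constant, then $\oB^\dagger$ is a smooth subbundle, future admissible for $\oS^\dagger$ after time reversal. Theorem~\ref{thm:smooth} then provides a test section with $\oS^\dagger\Phi=g$ for every $g\in\Gamma_c(\M_T)$, which excludes (b).
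\end{remark}

\end{document}
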